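\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\Gc}{\mathcal G}
\newcommand{\Rot}{\mathsf R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Dark matter from the quadratic spinor Lagrangian:\\
A no-go for every half-integer spin and its topological exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Quadratic Spinor Lagrangian (QSL) describes gravity by a spinor one-form
$\Psi$. Tung has argued, from the second variation of one action, that $\Psi$
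carries no spin-$\tfrac32$ particle and that a spin-$\tfrac12$ fermion is its
only dark-matter candidate~\cite{TungII}. Enlarged actions and nonperturbative
effects were left open. We prove a no-go theorem for every half-integer spin
and every action built from a commuting nondegenerate $\Psi$ and tensor fields.
It rests on three results. First, the proposed actions reduce exactly to tensor
theories; the composite QSL is Einstein gravity with one free massless
pseudoscalar. Second, an isotropic background locks rotations to the
Pauli--G\"ursey group, so fluctuations have integer spin to all orders. Third,
solitons on $\RR^3$ that can be deformed to a real metric have integer spin,
whatever Finkelstein--Rubinstein signs or Wess--Zumino terms are used. The
spin-$\tfrac12$ candidate is therefore excluded too. We then classify the
exceptions caused by spatial topology when the frame defined by $\Psi$ is
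physical. The $2\pi$ rotation is contractible in configuration space if and
only if space is a connected sum of handles and spin lens spaces $L(p,q)$ with
$q\equiv\pm1\pmod{2^{k+1}}$, where $2^k$ is the largest power of $2$ dividing
$p$. Thus lens spaces of order divisible by four admit half-integer spin, which
they do not in metric gravity.
\end{abstract}

\noindent
\textit{Notation.} The signature is $(-,+,+,+)$, with
$\gamma_{(a}\gamma_{b)}=\eta_{ab}$, $\gamma_5=\gamma_0\gamma_1\gamma_2\gamma_3$
and $8\pi G=1$. Spinors are commuting. We write
$\langle\chi,\chi'\rangle=\mathrm{Re}\,\bar\chi\chi'$, with the adjoint chosen
so that the $\gamma_a$ are symmetric. Also $\sigma_a=(1,\vec\sigma)$, and
$\adj X$ is the adjugate of a $2\times2$ matrix. The scalar curvature is $R$,
and $\Rot_n(t)$ is the rotation by $t$ about the axis $n$, with
$\Rot(t)=\Rot_{\hat z}(t)$.

\section{Introduction}
\label{sec:intro}
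The Quadratic Spinor Lagrangian (QSL) of Nester and Tung~\cite{NesterTung}
writes the gravitational Lagrangian as $2\,\overline{D\Psi}\gamma_5D\Psi$. The
spinor one-form $\Psi$ is either the composite $\vartheta^a\gamma_a\psi$ of a
tetrad and a Dirac spinor or, following Tung and Jacobson~\cite{TungJacobson},
an independent field. Tung has recently proposed that the same field supplies
dark matter. In Paper~I~\cite{TungI}, a spin-$\tfrac12$ excitation of $\psi$
receives a mass from cosmological trace torsion.

Paper~II~\cite{TungII} asks whether an independent $\Psi$ also contains a
spin-$\tfrac32$ particle. It studies the action $\int\bar\psi\psi\,R\sqrt{-g}$
and shows that the second variation about a vacuum depends only on the
linearized metric and a scalar. It concludes that no spin-$\tfrac32$ mode
propagates and that the spin-$\tfrac12$ fermion is the unique candidate. It
leaves open the exact treatment of curved backgrounds, the effect of
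nonperturbative dynamics, and whether any enlargement of the action can carry a
healthy spin-$\tfrac32$ field.

These are serious possibilities. An enlarged action could contain a
Rarita--Schwinger term. A nondegenerate $\Psi$ can wind, and winding
configurations of bosonic fields can have half-integer
spin~\cite{FR,Witten}. Even pure gravity has such states on suitable spatial
topologies~\cite{FS}.

We show that enlargements and winding fail for every half-integer spin, and we
determine when spatial topology succeeds. The argument has three pillars.
Pillar~I (Sec.~\ref{sec:exact}) reduces the actions of Papers~I and~II to
tensor theories without linearizing. Pillar~II (Sec.~\ref{sec:locking}) shows
that in any enlargement the rotation group acts on the fields as $SO(3)$.
Pillar~III (Sec.~\ref{sec:solitons}) extends this to quantized solitons.
Section~\ref{sec:nogo} states the no-go theorem, and Sec.~\ref{sec:DM} applies
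it to dark matter. Section~\ref{sec:topology} classifies the topological
exceptions, with the proof in the appendices.

Several ingredients are known. The reading of $\Psi$ as a complex tetrad is due
to Tung and Jacobson~\cite{TungJacobson}. That a \emph{normalized} $\psi$ is
pure gauge is due to Nester and Tung~\cite{NesterTung,TungNester}. The mixing
of spin with isospin in a background is the mechanism
of~\cite{JackiwRebbi,HasenfratztHooft}. Hughes and
Randono~\cite{HughesRandono} observed that the internal and spatial $2\pi$
rotations of a winding torsion configuration cancel, which is the closest
precedent for Pillar~III. The topological classification for metrics is due to
Hendriks and to Friedman and Witt~\cite{Hendriks,FriedmanWitt}. To our
knowledge, the exact reductions of Theorems~\ref{thm:composite}
and~\ref{thm:II}, the no-go for all enlargements, and the classification for
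frames are new.

\section{The spinor one-form and its enlarged actions}
\label{sec:setup}
A Dirac spinor $\chi$ can be written as a complex $2\times2$ matrix $[\chi]$,
built from its left-handed part and the charge conjugate of its right-handed
part. We choose the basis so that
\begin{equation}
  [\gamma_a\chi]=\sigma_a\,u(\chi),\qquad
  u(\chi)=\adj([\chi]^\dagger)\,\sigma_3,\qquad
  \langle\chi,\chi\rangle=-\mathrm{Re}\det[\chi].
  \label{eq:matrix}
\end{equation}
These formulas give $[\gamma_a\gamma_b\chi]=-\sigma_a\adj(\sigma_b)[\chi]$,
hence the Clifford relations and $[\gamma_5\chi]=i[\chi]$.

Put $\theta=[\Psi]=Z^a\sigma_a$, where the $Z^a$ are complex one-forms. The
complex metric of~\cite{TungJacobson} and the real metric of Paper~II are
\begin{equation}
  \Gc=-\det\theta=\eta_{ab}Z^aZ^b,\qquad
  g_{\mu\nu}=\mathrm{Re}\,\Gc_{\mu\nu}=\langle\Psi_\mu,\Psi_\nu\rangle .
\end{equation}
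We call $\Psi$ \emph{nondegenerate} if $\det Z\ne0$, that is, if the four
matrices $\theta_\mu$ span $M_2(\CC)$ at every point. For the composite field,
with $\hat g=\eta_{ab}\vartheta^a\vartheta^b$,
\begin{equation}
  \theta=\vartheta^a\sigma_a\,u(\psi),\qquad
  \det u=\Phi+i\Pi,\qquad \Gc=(\Phi+i\Pi)\,\hat g ,
  \label{eq:composite}
\end{equation}
where $\Phi=\langle\psi,\psi\rangle$ and $\Pi=\langle\psi,\gamma_5\psi\rangle$.
The backgrounds of Papers~I and~II have $\Phi\neq0$ and are nondegenerate.

A Lorentz transformation acts by $\theta\mapsto\Lambda\theta$, with
$\Lambda\in SL(2,\CC)$. The two-component representation is not equivalent to
its conjugate. By Schur's lemma, the invertible real-linear maps that commute
with all Lorentz transformations are therefore exactly the maps
$\theta\mapsto\theta U^{-1}$ with $U\in GL(2,\CC)$. This is the
Pauli--G\"ursey group~\cite{Pauli57,Gursey}, and we call its $SU(2)$ subgroup
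isospin. Together with a diffeomorphism $\Rot$, the two groups act by
\begin{equation}
  (\Rot,\Lambda,U):\qquad
  \theta\mapsto\Lambda\,(\Rot_*\theta)\,U^{-1},\qquad
  u\mapsto(\Lambda^\dagger)^{-1}(\Rot_*u)\,U^{-1}.
  \label{eq:group}
\end{equation}

\paragraph{Enlargements.}
An \emph{enlargement} of the QSL is any theory of $\Psi$, independent or
composite, and optionally of a spin connection $\omega$, a tetrad and bosonic
tensor fields. The optional fields are inert under $U$, and some may be held
fixed. The action is arbitrary and may contain any number of derivatives. A
background is \emph{isotropic} if each spatial rotation $\Rot$ extends to a
transformation~\eqref{eq:group} that preserves both the action and the
background. Here $\Lambda$ and $U$ may depend on position. This is the symmetry
needed to assign spins to excitations.

\section{Pillar I: the quadratic spinor actions are tensor theories}
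\label{sec:exact}
We normalize each action so that it equals $\tfrac12\int R\sqrt{-g}$ when
$\Psi$ is composite with $\Phi=1$, $\Pi=0$ and no torsion. Boundary terms are
dropped.

\paragraph{Independent field.}
Tung and Jacobson~\cite{TungJacobson} showed that the QSL is the real part of
the chiral action for the complex tetrad $Z^a$. The equation for $\omega$ is
algebraic, and its solution is the self-dual part of the Levi-Civita connection
of $Z^a$. Substituting it and using the first Bianchi identity gives
\begin{equation}
  S_{\rm QSL}=\tfrac12\,\mathrm{Re}\int R[\Gc]\,\det Z\;d^4x .
  \label{eq:complexGR}
\end{equation}
This is a real form of complex general relativity~\cite{Peldan}. About a real
Ricci-flat metric, write $\delta\Gc=h+ih'$. The quadratic action is the
linearized Einstein action of $h$ minus that of $h'$. There are two gravitons,
and the second is a ghost unless one imposes $\mathrm{Im}\,\Gc=0$.

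\paragraph{Composite field.}
Paper~I varies $\omega$ independently and relaxes the normalization of $\psi$.
We leave $\psi$ entirely free.

\begin{theorem}[Composite reduction]
\label{thm:composite}
For $\Psi=\vartheta^a\gamma_a\psi$ with $\Phi>0$, eliminating $\omega$ from the
QSL gives exactly
\begin{equation}
  S=\int\sqrt{-g}\,\Bigl[\tfrac12R-\tfrac12g^{\mu\nu}\partial_\mu\phi\,
  \partial_\nu\phi\Bigr]d^4x,\qquad
  g=\Phi\hat g,\qquad \phi=\sqrt{\tfrac32}\,\arsinh\frac{\Pi}{\Phi}.
  \label{eq:scalar}
\end{equation}
The theory has three degrees of freedom on every background.
\end{theorem}

\begin{proof}
The equation for $\omega$ does not depend on how $\Psi$ is parametrized,
so~\eqref{eq:complexGR} applies. Put $\tau=\Pi/\Phi$ and $\Omega^2=1+i\tau$.
By~\eqref{eq:composite}, $\Gc=\Omega^2g$ and $\det Z=\Omega^4\sqrt{-g}$. The
conformal transformation law gives, up to a divergence,
\begin{equation}
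  R[\Gc]\det Z=\sqrt{-g}\,\bigl[\Omega^2R+6(\partial\Omega)^2\bigr]
  =\sqrt{-g}\,\Bigl[(1+i\tau)R-\frac32\,\frac{(\partial\tau)^2}{1+i\tau}\Bigr].
\end{equation}
The real part of the bracket is $R-\tfrac32(\partial\tau)^2/(1+\tau^2)$, which
is $R-(\partial\phi)^2$. The algebraic map $(\vartheta,\psi)\mapsto(g,\phi)$ is
a submersion. So $(g,\phi)$ are $11$ of $24$ local field coordinates, and the
other $13$ do not occur in the action. Their momenta are primary first-class
constraints. What remains is the Hamiltonian system of Einstein gravity with a
scalar.
\end{proof}

The $13$ gauge directions are local Lorentz transformations, local
Pauli--G\"ursey transformations with $\det U=1$, and the rescaling
\begin{equation}
  \vartheta^a\mapsto w\,\vartheta^a,\qquad \psi\mapsto w^{-1}\psi,\qquad
  \omega\mapsto\omega .
  \label{eq:weyl}
\end{equation}

\paragraph{The action of Paper II.}
This action is $S_{\rm II}=\tfrac12\int\Phi R[g]\sqrt{-g}$, where $\Psi$ is
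independent and $\psi=\tfrac14\gamma^\mu\Psi_\mu$. The matrices $\gamma^\mu$
refer to a fixed tetrad with metric $\hat g$, as in the variations performed
in~\cite{TungII}. We allow matter coupled to $g$ and define
\begin{equation}
  E_{\mu\nu}=\Phi\bigl(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}\bigr)
  +(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\Phi-T_{\mu\nu}.
\end{equation}
Let $\mathcal D$ be the set of values of $\Psi$ for which
$\Psi_\mu=s_{\mu\nu}\gamma^\nu\psi$ with $s$ real and symmetric.

\begin{theorem}[Nonlinear factorization]
\label{thm:II}
Let $g$ be Lorentzian and $\Phi>0$. Away from $\mathcal D$, the action
$S_{\rm II}$ is Brans--Dicke theory with vanishing Brans--Dicke parameter,
together with $21$ pure-gauge fields. Without any restriction, the equation for
$\Psi$ holds at a point if and only if one of the following holds there:
\begin{enumerate}
\item[(a)] $R=0$ and $E_{\mu\nu}=0$;
\item[(b)] $R\ne0$, $\Psi\in\mathcal D$ and
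$4E^{\mu\rho}s_{\rho\nu}=R\,\delta^\mu_\nu$.
\end{enumerate}
In case (b), $g=\Phi\,s\,\hat g^{-1}s$ and $\hat g^{\mu\nu}s_{\mu\nu}=4$, and
$\psi$ is arbitrary apart from its norm $\Phi$.
\end{theorem}

\begin{proof}
The variation is
$\tfrac12\int\sqrt{-g}\,(R\,\delta\Phi-E^{\mu\nu}\delta g_{\mu\nu})$, with
\begin{equation}
  \delta g_{\mu\nu}=2\langle\delta\Psi_{(\mu},\Psi_{\nu)}\rangle,\qquad
  \delta\Phi=\tfrac12\langle\delta\Psi_\mu,\gamma^\mu\psi\rangle .
  \label{eq:variations}
\end{equation}
The field equation is therefore
\begin{equation}
  4E^{\mu\nu}\Psi_\nu=R\,\gamma^\mu\psi .
  \label{eq:IIeom}
\end{equation}
The four spinors $\Psi_\mu$ are linearly independent over $\RR$, because their
Gram matrix is $g_{\mu\nu}$. So are the $\gamma^\mu\psi$, whose Gram matrix is
$\Phi\hat g^{\mu\nu}$. If $R=0$, Eq.~\eqref{eq:IIeom} is equivalent to $E=0$.
If $R\neq0$, it forces $4E/R$ to be invertible, and its inverse is the tensor
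$s$ of (b). The converse is immediate. Taking the Gram matrix and the
gamma-trace of $\Psi_\mu=s_{\mu\nu}\gamma^\nu\psi$ gives the two stated
relations, and any spinor of norm $\Phi$ satisfies them.

A linear relation among the $11$ differentials~\eqref{eq:variations} is
also an equation of the form~\eqref{eq:IIeom}, with arbitrary coefficients
$(E,R)\ne0$. We have just seen that this forces $\Psi\in\mathcal D$. Away from
$\mathcal D$, then, $(g,\Phi)$ are $11$ of the $32$ field coordinates, and the
remaining $21$ do not occur in the action.
\end{proof}

The background of Paper~II lies in $\mathcal D$. There
$\delta\Phi=\tfrac14\hat g^{\mu\nu}\delta g_{\mu\nu}$, so the scalar is not
independent of the linearized metric. Branch (b) arises because the change of
variables is singular on $\mathcal D$, as in mimetic gravity~\cite{mimetic}. On
both branches the field equations involve tensors only.

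\section{Pillar II: the background locks spin to isospin}
\label{sec:locking}
We now drop all assumptions on the form of the action.

\begin{theorem}[Locking]
\label{thm:locking}
In any enlargement, let $\theta^0$ be a nondegenerate isotropic background.
Each rotation extends to exactly one transformation of the fields of the
form~\eqref{eq:group} that preserves $\theta^0$. These transformations define
an action of $SO(3)$ on the full nonlinear field space.
\end{theorem}

\begin{proof}
Two extensions of the same rotation differ by a transformation
$(\mathrm{id},\Lambda,U)$ that preserves $\theta^0$. At each point
$\Lambda\theta^0_\mu=\theta^0_\mu U$ for all $\mu$. By nondegeneracy,
$\Lambda X=XU$ for every $X\in M_2(\CC)$. Taking $X=1$ gives $\Lambda=U$. This
matrix then commutes with every $X$ and has determinant one, so
\begin{equation}
  \Lambda=U=\pm1 .
\end{equation}
The pair $(\Lambda,U)=(-1,-1)$ acts trivially on $\theta$ and $u$
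by~\eqref{eq:group}. It also acts trivially on the connection, the tetrad and
all tensors. The extension is therefore unique. Uniqueness implies that the
extension of a product of rotations is the product of their extensions.
\end{proof}

\paragraph{The spin content.}
Take $\theta^0=N(t)\,dt+A(t)\,\sigma_i\,dx^i$, which covers Minkowski space and
flat cosmologies. The rotation defined by $\kappa\in SU(2)$ extends with
$\Lambda=U=\kappa$. By uniqueness the isospin rotation cannot be omitted, so an
action without this symmetry does not admit $\theta^0$ as an isotropic
background. Angular momentum is the sum of the orbital part, the Lorentz spin
and the isospin. The index $a$ of $\delta Z^a{}_\mu$ consequently rotates as a
vector index, and the sixteen complex components decompose as
\begin{equation}
  \text{gamma-trace:}\quad 0\oplus1,\qquad\qquad
  \text{gamma-traceless:}\quad 0\oplus1\oplus1\oplus2 .
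  \label{eq:content}
\end{equation}
Indeed, $\delta Z^a{}_\mu$ is $(0\oplus1)\otimes(0\oplus1)$, and the
gamma-trace part is $\theta^0\delta u$ with $\delta u$ transforming by
conjugation. The labels $\tfrac12$ and $\tfrac32$ usually given to these two
parts refer to a transformation that moves the background.
Equation~\eqref{eq:content} explains the observation in~\cite{TungII} that a
``helicity-$\tfrac32$'' polarization produces a transverse-traceless metric
perturbation.

\paragraph{Backgrounds without symmetry.}
On a general background there is no spin to assign, but the content of $\Psi$
is still tensorial. The matrix-valued tensor
$B_{\mu\nu}=\adj(\theta_\mu)\theta_\nu$ is invariant under local Lorentz
transformations, and it determines $\theta$ up to one. To see this, suppose
$B(\theta')=B(\theta)$ and choose a vector $v$ with $\det\theta(v)\ne0$. The
$vv$ component gives $\det\theta'(v)=\det\theta(v)$. The $v\nu$ components then
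give $\theta'_\nu=\Lambda\theta_\nu$, with
$\Lambda=\theta'(v)\theta(v)^{-1}\in SL(2,\CC)$.

\section{Pillar III: winding does not restore half-integer spin}
\label{sec:solitons}
Theorem~\ref{thm:locking} says that a $2\pi$ rotation fixes every classical
configuration. It could still change the sign of a wave function. We now
exclude this on the spatial slice $\Sigma=\RR^3$, with the background
normalized to $\theta^0=\sigma_\mu dx^\mu$ on the slice.

Call a configuration on $\Sigma$ \emph{Lorentzian} if it equals the background
outside a compact set, $\Gc$ is real and Lorentzian, and $\Sigma$ is spacelike
for $\Gc$ and for any tetrad present. We assume that the configuration space
contains all such configurations; it may be larger. The remaining variables,
including any time derivatives, take values in vector or affine spaces. A
\emph{Lorentzian sector} is a path component $X$ of the configuration space
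modulo gauge transformations that contains a Lorentzian configuration.

States in $X$ are sections of a line bundle over its universal cover
$\widetilde X$, on which rotations act through $SU(2)$. The cover allows for
Finkelstein--Rubinstein signs~\cite{FR}. The bundle need not be flat, which
allows for Wess--Zumino terms~\cite{Witten}. Any constraints select a subspace
of these states.

\begin{theorem}[Solitons]
\label{thm:solitons}
In every Lorentzian sector on $\RR^3$, the $2\pi$ rotation acts as the identity
on all states.
\end{theorem}

\begin{proof}
We first find a rotation-invariant point of $X$. Take a Lorentzian
configuration, and let $e'$ be a real orthonormal coframe for $\Gc$ that is
standard at infinity. Pointwise, $\theta=\Lambda'(e'^a\sigma_a)U^{-1}$ with
$\Lambda',U\in SL(2,\CC)$ determined up to a common sign. Hence
\begin{equation}
  \theta=\Lambda\,e^a\sigma_a,\qquad \Lambda=\Lambda'U^\dagger,\qquad
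  e^a\sigma_a=(U^\dagger)^{-1}(e'^a\sigma_a)\,U^{-1}.
  \label{eq:real}
\end{equation}
Here $e^a$ is a real tetrad, and both factors are independent of the sign. The
lapse, shift, spatial metric and boosts range over contractible spaces. We can
therefore deform $\Lambda$ to a map into $SU(2)$, and $e$ to a map into
$SO(3)$. Each map is trivial at infinity and is classified by an integer
degree. Every degree is represented by a hedgehog
\begin{equation}
  H_j(x)=\exp\bigl(i\,jF(|x|)\,\hat x\cdot\vec\sigma\bigr),\qquad j\in\ZZ,
\end{equation}
where $F=\pi$ near the origin and $F=0$ at large radius. Since
$H_j(\Rot x)=\kappa H_j(x)\kappa^{-1}$, the configuration
$\theta=H_j\,(H_{j'}\theta^0H_{j'}^{-1})$ is rotation invariant. The same
deformation applies to a further tetrad, and to the separate variables
$\vartheta$ and $u\in\RR_+\cdot SL(2,\CC)$ of the composite theory. Deform all
other fields linearly to their background values. The result is a fixed point
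$x_0\in X$ of $SO(3)$.

The action lifts to an action of $SU(2)$ on $\widetilde X$. Because $SU(2)$ is
connected, it fixes each point $\tilde x_0$ above $x_0$. The element $-1$ is
thus a deck transformation with a fixed point, so it is the identity. On the
line bundle it acts by a continuous function whose square is one, hence by a
constant sign. On the fibre over $\tilde x_0$ this sign is the value of a
one-dimensional representation of $SU(2)$, so it is $+1$.
\end{proof}

\section{The no-go theorem}
\label{sec:nogo}
\begin{theorem}[No half-integer spin]
\label{thm:nogo}
Consider any enlargement of the QSL and any nondegenerate isotropic background.
Every fluctuation, massive or massless, has integer angular momentum and
helicity, and this holds to all orders in perturbation theory. In the setting
of Sec.~\ref{sec:solitons}, every state in every Lorentzian soliton sector has
integer angular momentum as well.
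\end{theorem}

\begin{proof}
By Theorem~\ref{thm:locking}, $SO(3)$ acts on the fields and fixes the
background. It acts linearly on the fluctuations and preserves each order of
the expanded action. The linearized solutions modulo gauge, their tensor
products, and all invariant subspaces of these are therefore representations of
$SO(3)$. On each of them $e^{2\pi i\,n\cdot J}=1$ for every axis $n$. Taking
$n$ along the momentum gives integer helicity. The last assertion is
Theorem~\ref{thm:solitons}.
\end{proof}

The theorem applies to the QSL and to $S_{\rm II}$, with or without the
torsional mass term of~\cite{TungII}. Indeed, their spinor bilinears are built
from the determinant in~\eqref{eq:matrix} and are isospin invariant. It also
applies to actions that do not factor through $(g,\Phi)$, which Paper~II left
as the way to a spin-$\tfrac32$ field.

\begin{corollary}[No spin-$\tfrac12$ candidate]
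\label{cor:half}
About a nondegenerate isotropic background, neither the QSL nor any enlargement
propagates a spin-$\tfrac12$ or a spin-$\tfrac32$ particle.
\end{corollary}

\begin{remark}[The hypotheses are needed]
A spinor field that is inert under $U$, such as an added gravitino, changes
sign under $(\Lambda,U)=(-1,-1)$ and can have half-integer spin. So can
fluctuations about the degenerate background $\Psi=0$. One may also try to drop
the coupling to the background, so that $\delta\Psi$ becomes a spinor under an
accidental Lorentz symmetry. But $\delta\Psi$ is commuting, and a local
Lorentz-invariant commuting field of half-integer spin has indefinite
energy~\cite{Pauli40}.
\end{remark}

\section{Consequences for dark matter}
\label{sec:DM}
Corollary~\ref{cor:half} confirms and extends the exclusion of spin $\tfrac32$
in Paper~II. It contradicts the further claim that a spin-$\tfrac12$ fermion
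survives. Theorem~\ref{thm:composite} shows what happens to that fermion: of
the eight real components of $\psi$, seven are gauge and one is the
pseudoscalar $\phi$.

The proposed mass is also a gauge quantity of this action. It is proportional
to the trace torsion generated by a time-dependent amplitude of
$\psi$~\cite{TungI}. The transformation~\eqref{eq:weyl} changes that amplitude
arbitrarily and sends $T^a$ to $wT^a+dw\wedge\vartheta^a$, while leaving $\Psi$
and $\omega$ fixed. Likewise, consider the shift $\delta\Psi=D\varepsilon$
behind the Goldstino interpretation of~\cite{TungII}. On the flat background,
with $[\varepsilon]=\varepsilon^a\sigma_a$, it is $\delta Z^a=d\varepsilon^a$.
This is a linearized complex diffeomorphism, and its parameter is a vector.

Bosonic candidates remain possible. The enlargement obtained by adding
$-\tfrac12m^2\phi^2\sqrt{-g}$ to~\eqref{eq:scalar} keeps all the gauge
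symmetries and contains a healthy massive pseudoscalar. Its mass is a new
parameter.

\section{Spatial topology and the limits of the no-go}
\label{sec:topology}
Let space be $\Sigma=M\setminus\{\infty\}$, where $M$ is a closed connected
oriented three-manifold. Following Friedman and Sorkin~\cite{FS}, we now take
states to be functions on the universal cover of the configuration space.
Half-integer spin then occurs in a sector exactly when the loop traced by a
$2\pi$ rotation is not contractible.

For the space of metrics the answer is known. The loop is contractible if and
only if $M$ is a connected sum of lens spaces and handles $S^1\times S^2$, the
empty sum being $S^3$~\cite{Hendriks,FriedmanWitt}; see
\cite[Sec.~5.3]{Giulini09} for this formulation. That result governs the QSL
with a real metric, since~\eqref{eq:complexGR} depends only on $\Gc$.

Consider instead an enlargement with independent $\Psi$ and real metric, whose
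gauge group consists only of diffeomorphisms and local Lorentz transformations.
Isospin is then a global symmetry, and the tetrad $e$ in~\eqref{eq:real} is
physical. Up to homotopy the configuration space is
\begin{equation}
  \mathcal Q(M)=
  \{\text{oriented frames on }\Sigma,\text{ Cartesian near infinity}\}\big/
  \{\text{diffeomorphisms trivial near infinity}\}.
\end{equation}
A rotation acts both on the end of $\Sigma$ and on the frame index. Each frame
$f$ determines a spin structure on $M$.

\paragraph{Spin lens spaces.}
Let $T=(\RR/2\pi\ZZ)^2$, and let $p,q$ be coprime integers with $q$ odd. Form
$L(p,q)$ from $[0,1]\times T$ by collapsing the circles of direction
$v_0=(1,0)$ at one end and $v_1=(q,p)$ at the other. Its fundamental group is
$\ZZ/p\ZZ$, and $p=0$ gives the handle. Comparing a frame with a $T$-invariant
frame on the middle torus defines a class in $H^1(T;\ZZ_2)$. This class
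determines the spin structure, because $\pi_1(T)\to\pi_1(L)$ is onto. We give
$L(p,q)$ the spin structure with class $(1,0)$.

Every spin structure on a lens space or a handle has this form. The class of
any frame is odd on $v_0$ and $v_1$, since the frame extends over the two
meridian discs. A change of the first coordinate brings it to $(1,0)$, and then
$q$ is odd. For even $p\neq0$, the two spin structures correspond to $q$ and
$q+p$. For $p\ne0$ we call $L(p,q)$ \emph{tensorial} if
\begin{equation}
  q\equiv\pm1\pmod{2^{k+1}},\qquad p=2^kp',\quad p'\text{ odd}.
  \label{eq:tensorial}
\end{equation}

\begin{theorem}[Topological exceptions]
\label{thm:topology}
The $2\pi$ rotation loop through a frame $f$ is contractible in $\mathcal Q(M)$
if and only if $M$, with the spin structure of $f$, is a connected sum of
handles and tensorial lens spaces.
\end{theorem}

The proof occupies Appendices~\ref{app:loop}--\ref{app:sums}.

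\begin{corollary}
\label{cor:four}
Half-integer spin is absent from every sector of $\mathcal Q(M)$ if and only if
$M$ is a connected sum of handles and lens spaces whose orders are not
divisible by four.
\end{corollary}

\begin{proof}
For $k\le1$, every odd $q$ satisfies~\eqref{eq:tensorial}. For $k\geq2$, the
numbers $q$ and $q+p$ differ by $2^k$ modulo $2^{k+1}$, so they cannot both be
$\pm1$. At least one spin structure is then not tensorial.
\end{proof}

The smallest new example has order four. The spaces $L(4,1)$ and $L(4,5)$ are
the same manifold with its two spin structures. The first admits only integer
spin, and the second admits half-integer spin. On $L(16,3)$ both spin
structures admit it. Metric gravity admits it in none of these cases.

\section{Discussion}
\label{sec:discussion}
The absence of spin $\tfrac32$ from the QSL does not depend on its kinetic
term. It follows from the nondegeneracy of the one-form, which is needed to
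have a metric in the first place. The same fact excludes spin $\tfrac12$ and
survives every enlargement by tensor fields. In the sectors we have studied,
half-integer spin requires either an additional spinor field or one of the
topologies singled out by Theorem~\ref{thm:topology}.

The results have the following limits. We treat a commuting $\Psi$ with a
classical background, as in the calculations of Papers~I and~II. A condensate
of an anticommuting one-form would be a different theory. We have not counted
the degrees of freedom on branch (b) of Theorem~\ref{thm:II}, although
Theorem~\ref{thm:nogo} constrains their spins. Theorem~\ref{thm:solitons} does
not cover sectors that contain no real metric. Finally,
Theorem~\ref{thm:topology} is kinematical, like the result of Friedman and
Sorkin, and does not include Wess--Zumino terms. Whether an enlargement has
stable states in the new lens-space sectors is open.

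\appendix
\section{The rotation loop and loops of diffeomorphisms}
\label{app:loop}
The sphere $\RR^3\cup\{\infty\}=SU(2)$ has a frame invariant under the combined
rotation of points and frame index, namely the left-invariant frame. Linear
interpolation makes it Cartesian near the origin while keeping this invariance.
We may therefore replace the end of $\Sigma$ by a ball $C\subset M$ with a
standard rotation action and an invariant frame. Then
$\mathcal Q(M)=\mathcal F/\Diff(M,C)$, where $\mathcal F$ is the space of
frames that are standard on $C$, and $\Diff(M,C)$ fixes $C$ pointwise. This
quotient is a principal bundle, because the action on the associated metrics is
free and has local slices~\cite{Giulini06}.

Let $\rho_t$, $0\le t\le2\pi$, be a loop in $\Diff(M)$ based at the identity.
Define $d_f\rho$ by
\begin{equation}
  d\rho_t\,f(x)=f(\rho_tx)\;d_f\rho(t,x).
\end{equation}
After retracting $GL^+(3)$ to $SO(3)$, this is a loop in $\Map(M,SO(3))$. Call
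$\rho$ \emph{admissible} if its orbits are contractible in $M$ and $d_f\rho$ is
homotopic to the loop of constant maps $\Rot(t)$.

\begin{lemma}
\label{lem:criterion}
The rotation loop through $f$ is contractible if and only if an admissible loop
exists. In that case $\rho_t$ may be chosen to equal $\Rot(t)$ on $C$, with the
homotopy fixed on $C$. Existence depends only on the spin structure of $f$.
\end{lemma}

\begin{proof}
The lifts of the rotation loop to $\mathcal F$ starting at $f$ are the paths
$(\rho_{t*}f)\,\Rot(t)^{-1}$, where $\rho_0=\mathrm{id}$ and $\rho_t=\Rot(t)$
on $C$. The action is free, so such a path closes exactly when
$\rho_{2\pi}=\mathrm{id}$. By homotopy lifting, the rotation loop is
contractible exactly when some closed lift is contractible. At the point
$\rho_tx$, the lifted frame is $f\cdot d_f\rho(t,x)\Rot(t)^{-1}$. The lift is
thus contractible exactly when $d_f\rho\simeq\Rot$ relative to $C$. Such a loop
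fixes the centre of $C$ and is admissible.

Conversely, let $\rho$ be admissible. Restriction from $\Diff(M)$ to embeddings
of $C$ is a fibration~\cite{Palais}. The oriented embeddings are homotopy
equivalent to the oriented frame bundle $M\times GL^+(3)$. There $\rho$ gives
the same class as the rotation of $C$, so we may deform $\rho$ to equal that
rotation on $C$. Divide a null-homotopy of $d_f\rho\,\Rot^{-1}$ by its value at
the centre of $C$. It is then trivial at the centre, and can be made trivial on
$C$ because $C$ is contractible.

Admissibility is unchanged by a homotopy of $f$. Two frames with the same spin
structure differ by a map $M\to SU(2)$, which is classified by its degree. Any
degree can be supplied by a hedgehog inside $C$. The hedgehog is rotation
invariant, so it does not change $d_f\rho$ when $\rho$ is the rotation on $C$.
\end{proof}

\paragraph{An obstruction.}
Call a loop $\delta$ in $\Map(M,SO(3))$ \emph{odd} if $\delta(\cdot,x)$ is
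nontrivial in $\pi_1(SO(3))$. Then $\delta\,\Rot^{-1}$ lifts to a map
$S^1\times M\to SU(2)$ that equals $1$ at $t=0$. Pulling back the generator of
$H^3(SU(2))$ defines
\begin{equation}
  c(\delta)\in H^3(S^1\times M,\{0\}\times M;\ZZ)=H^2(M;\ZZ).
\end{equation}
This class is homotopy invariant, is natural under restriction to subsets of
$M$, and vanishes if $\delta\simeq\Rot$.

\section{Torus actions on lens spaces}
\label{app:lens}
Use coordinates $(r,\alpha)\in[0,1]\times T$ on $L(p,q)$. Since $q$ is prime to
$2p$, we can choose $a$ odd and $b$ even with $aq+bp=1$. The integral covectors
$\nu_0=(1,0)$ and $\nu_1=(a,b)$ satisfy $\nu_i(v_i)=1$. The covectors
\begin{equation}
  \mu=\tfrac12(\nu_1+\nu_0),\qquad \lambda=\tfrac12(\nu_1-\nu_0)
\end{equation}
are also integral. We regard all four as angles on $T$.

\paragraph{A model frame.}
The pairs $(r,\nu_0)$ and $(1-r,\nu_1)$ are polar coordinates normal to the two
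core circles. On $0<r<1$, choose an oriented $T$-invariant frame $e$ that near
each end is the cylindrical frame (radial, angular, axial) of these
coordinates. This is possible because $GL^+(3)$ is connected. The frame
$e\,\Rot(-\nu_i)$ extends smoothly over the $i$-th core.

Let $Y(r)$ be the rotation about the second axis by an angle that decreases
from $\pi$ near $r=0$ to $0$ near $r=1$. Put
\begin{equation}
  f=eP,\qquad P(r,\alpha)=\Rot(-\mu)\,Y(r)\,\Rot(-\lambda).
  \label{eq:model}
\end{equation}
Near $r=0$ we have $P=\Rot(-\nu_0)Y(0)$, and near $r=1$ we have
$P=\Rot(-\nu_1)$. So $f$ is a smooth frame. Its class in $H^1(T;\ZZ_2)$ is
$\nu_1\equiv(1,0)$, as required.

\paragraph{Circle actions.}
For $\xi=(\xi_1,\xi_2)\in\ZZ^2$, let $\rho_t(r,\alpha)=(r,\alpha+t\xi)$. The
orbits are contractible exactly when $\xi$ lies in the lattice spanned by $v_0$
and $v_1$, that is, when $p\mid\xi_2$. Put $l=\lambda(\xi)$ and $m=\mu(\xi)$.
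Since $e$ is invariant,
\begin{equation}
  d_f\rho=P(r,\alpha+t\xi)^{-1}P(r,\alpha)=\Rot(lt)\,\Rot_n(mt),\qquad
  n=\Rot(\lambda)\,Y(r)^{-1}\hat z .
  \label{eq:drho}
\end{equation}
The map $n:L\to S^2$ sends the two cores to the poles. The
loop~\eqref{eq:drho} is odd exactly when $l+m=\nu_1(\xi)$ is odd, that is, when
$\xi_1$ is odd.

\begin{lemma}
\label{lem:lens}
(i) A handle with either spin structure, or a tensorial lens space, has an
admissible loop. (ii) Let $p\neq0$, and let $f$ be homotopic to the
frame~\eqref{eq:model}. If some loop $\rho$ in $\Diff(L(p,q))$ has contractible
orbits, with $d_f\rho$ odd and $c(d_f\rho)=0$, then $L(p,q)$ is tensorial.
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:drho} it suffices to find $\xi$ with $\xi_1$ odd,
$p\mid\xi_2$ and $m=0$. Replacing $v_1$ by $-v_1$ changes neither the manifold
nor the spin structure. For a handle we may thus take $q=-1$, $(a,b)=(-1,0)$
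and $\xi=(1,0)$.

For a tensorial lens space we may likewise assume $q\equiv-1\pmod{2^{k+1}}$.
Since $aq\equiv1\pmod{2p}$, also $a\equiv-1\pmod{2^{k+1}}$. Replacing $(a,b)$
by $(a+2p,b-2q)$ if necessary, we make $b/2$ odd. Then
\begin{equation}
  \xi=p'\Bigl(\frac b2,\,-\frac{a+1}2\Bigr)
\end{equation}
has all three properties.

(ii) There is nothing to prove unless $4\mid p$. For $|p|\ge3$, the inclusion
of the isometry group of the round metric into $\Diff(L)$ is a homotopy
equivalence~\cite{HKMR}. The identity component of the isometry group is
compact of rank two and contains $T$ as a maximal torus. Every loop in a
compact connected Lie group is homotopic to one in a maximal torus. We may
therefore assume that $\rho$ is the circle action of some $\xi$, with $\xi_1$
odd and $p\mid\xi_2$.

In the abelian group $\pi_1\Map(L,SO(3))$ the class $[\Rot]$ has order two, and
$l+m$ is odd. So~\eqref{eq:drho} gives
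$[d_f\rho\,\Rot^{-1}]=m\,[\Rot_n\Rot^{-1}]$. The lift of $\Rot_n\Rot^{-1}$ is
the pullback under $n$ of
\begin{equation}
  S^1\times S^2\to SU(2),\qquad
  (t,n)\mapsto e^{-it\,n\cdot\vec\sigma/2}\,e^{it\sigma_3/2}.
\end{equation}
This map has degree $\pm1$. Indeed, the only preimage of $-1$ is
$(\pi,-\hat z)$. At that point, varying $n$ gives the $\sigma_1$ and $\sigma_2$
directions, and varying $t$ gives the $\sigma_3$ direction. Hence
$c(d_f\rho)=\pm m\,n^*[S^2]$.

The class $n^*[S^2]$ is Poincar\'e dual to the preimage of a point on the
equator. That preimage is a level set of $\lambda$ on a torus of constant $r$,
of homology class $\pm\bigl(b/2,-(a-1)/2\bigr)$. The second coordinate
identifies $H_1(L)$ with $\ZZ/p\ZZ$, so $n^*[S^2]=\pm(a-1)/2$. Because
$p\mid\xi_2$, we have $m\equiv\xi_1(a+1)/2\pmod p$. Therefore
\begin{equation}
  c(d_f\rho)=\pm\,\xi_1\,\frac{a-1}2\cdot\frac{a+1}2\pmod p .
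\end{equation}
The factor $\xi_1$ is odd, and so is one of the consecutive integers
$(a\pm1)/2$. If $c=0$, the other is divisible by $2^k$. Thus
$a\equiv\pm1\pmod{2^{k+1}}$, and the same holds for its inverse $q$.
\end{proof}

\section{Connected sums and the proof of Theorem~\ref{thm:topology}}
\label{app:sums}

\paragraph{Sufficiency.}
Let $M$ be a connected sum of handles and tensorial lens spaces $M_j$. Build
$\Sigma$ from $\RR^3$ by replacing disjoint balls centred on the $z$-axis with
the punctured $M_j$. Choose a frame that is Cartesian outside the balls and has
the given spin structure on each $M_j$. By Lemma~\ref{lem:criterion}, this
choice loses no generality. Lemmas~\ref{lem:criterion} and~\ref{lem:lens}(i)
give a loop on each summand that equals $\Rot(t)$ outside its ball, with a
homotopy $d_f\rho\simeq\Rot$ fixed there. The loops and homotopies glue to an
admissible loop on $M$.

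\paragraph{Necessity.}
Suppose the rotation loop is contractible in $\mathcal Q(M)$. Its image in the
space of metrics modulo diffeomorphisms is then contractible. By the result
quoted in Sec.~\ref{sec:topology}, $M$ is a connected sum of lens spaces and
handles. Let $L$ be a lens summand and $\rho$ an admissible loop on $M$. We
must show that $L$ is tensorial. If $M=L$, this follows from
Lemmas~\ref{lem:criterion} and~\ref{lem:lens}(ii). Otherwise we transfer $\rho$
to $L$ through a covering space.

Cut $M$ along spheres into once-punctured lens spaces and punctured
three-spheres, and let $K$ be the piece coming from $L$. Let $\widetilde M$ be
the cover corresponding to the subgroup $\pi_1(K)$, and lift $K$ to it. The
group $\pi_1(\widetilde M)$ is the free product of the groups of the lifted
pieces and the group of their adjacency graph. Since it equals $\pi_1(K)$, the
graph is a tree and all other lifted pieces are simply connected. They are thus
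punctured three-spheres. It follows that every compact subset of $\widetilde M$
lies in a submanifold $K'\supset K$ that is $L$ with finitely many open balls
removed. At least one ball is removed, because $\widetilde M$ is not compact.

The orbits of $\rho$ are contractible, so $\rho$ lifts to a closed loop
$\tilde\rho$ in $\Diff(\widetilde M)$ with contractible orbits. Choose $K'$ to
contain every $\tilde\rho_t(K)$ in its interior, together with a null-homotopy
of the orbit of a point of $K$. We obtain a loop of embeddings
$K\to K'\subset L$. By isotopy extension~\cite{Palais}, it extends to a path in
$\Diff(L)$ from the identity to a diffeomorphism that fixes $K$. The complement
of $K$ is a ball, and the group of diffeomorphisms of a three-ball fixing its
boundary is connected~\cite{Cerf}. We can therefore close the path, keeping $K$
fixed, to a loop $\hat\rho$ with contractible orbits.

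The lifted frame on $K'$ extends over the missing balls, because
$\pi_2(SO(3))=0$. The extension $\hat f$ has the spin structure of the summand
$L$. By adjusting its degree in one of those balls, we make it homotopic to the
model frame~\eqref{eq:model}. On $K$,
\begin{equation}
  d_{\hat f}\hat\rho\;\simeq\;d_f\rho\;\simeq\;\Rot .
\end{equation}
Hence $d_{\hat f}\hat\rho$ is odd, and $c(d_{\hat f}\hat\rho)$ restricts to
zero on $K$. The restriction $H^2(L)\to H^2(K)$ is injective, since
$H^2(L,K)=0$. So $c(d_{\hat f}\hat\rho)=0$, and Lemma~\ref{lem:lens}(ii) shows
that $L$ is tensorial.\qed

\end{document}
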